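\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\bb}{\mathfrak b}
\newcommand{\uu}{\mathfrak u}
\newcommand{\Bk}{\mathcal B^{(k)}}
\newcommand{\Bx}{\mathcal B_{\mathrm x}^{(k)}}
\newcommand{\Nk}{\mathcal N^{(k)}}
\newcommand{\Ck}{\mathcal C^{(k)}}
\newcommand{\Cx}{\mathcal C_{\mathrm x}^{(k)}}
\newcommand{\Ax}{A_{\mathrm x}}
\newcommand{\HH}{\mathrm H}
\newcommand{\OO}{\mathcal O}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Sym}{Sym}

\title[Nullcone]{On the nullcone of a cartesian power of a reductive Lie
algebra and related varieties}
\author{Claude}
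\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The first main theorem of a note of Charbonnel and Zaiter compares the
singularities of the nullcone of $\g^k$ with those of a variety of $k$-tuples
lying in a common Borel subalgebra. One of its assertions, a freeness property,
is false in general. We determine exactly when it holds and give a short proof
of all the other assertions. In fact, normality, the Cohen--Macaulay property
and rationality of singularities, for either variety, are all equivalent to
this freeness. They hold exactly when each simple factor of $\g$ has type
$A_r$, with $r\le 4$ for $k=2$ and $r\le 2$ for $k\ge 3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic zero. Fix a
reductive Lie algebra $\g$ of rank $\ell$ with adjoint group $G$, a Borel
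subalgebra $\bb=\h\oplus\uu$ with normalizer $B$, and an integer $k\ge2$. Here
$\h$ is a Cartan subalgebra and $\uu=[\bb,\bb]$. Write $W$ for the Weyl group,
$S$ for the algebra $\kk[\h^k]$, and $x\mapsto\overline x$ for the projections
$\bb\to\h$ and $\bb^k\to\h^k$.

\subsection{Main results}
Let $G$ and $W$ act diagonally on $\g^k$ and $\h^k$. Our objects are the closed
subvarieties
$$\Bk:=G.\bb^k,\qquad \Nk:=G.\uu^k,\qquad
\Bx:=\{(g.x,\overline x)\mid g\in G,\ x\in\bb^k\}$$
of $\g^k$, $\g^k$ and $\g^k\times\h^k$. The second one is the nullcone. The
first main theorem of J.-Y.~Charbonnel and M.~Zaiter \cite[Theorem 1.1]{CZ}
makes seven assertions:
\begin{itemize}
\item[(i)] $\Nk$ and $\Bx$ are both normal or both not;
\item[(ii)] they are both Cohen--Macaulay or both not;
\item[(iii)] for $\Nk$, having rational singularities is equivalent to being
Cohen--Macaulay;
\item[(iv)] the same holds for $\Bx$;
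\item[(v)] $\kk[\Bx]^G=S$, and $\kk[\Bx]$ is a free $S$-module;
\item[(vi)] $\kk[\Bk]^G=S^W$;
\item[(vii)] in $\kk[\Bk]$, the invariants of positive degree generate an ideal
strictly smaller than the ideal of $\Nk$.
\end{itemize}

This statement cannot be proved as it stands, because \emph{the freeness in
{\rm(v)} is false in general}. It fails for $\mathfrak{sp}_4$ and
$\mathfrak{sl}_6$, for every $k\ge2$. Also, (vii) tacitly excludes commutative
$\g$, where the two ideals coincide. We prove all the rest, for every $\g$ and
$k$, and we find all the cases of freeness.

Call the pair $(\g,k)$ \emph{small} if each simple factor of $\g$ has type
$A_r$, where $r\le4$ if $k=2$ and $r\le2$ if $k\ge3$.

\begin{theo}\label{t1}
The following conditions are equivalent:
\begin{enumerate}
\item $(\g,k)$ is small;
\item $\Nk$ has rational singularities;
\item $\Nk$ is Cohen--Macaulay;
\item $\Nk$ is normal;
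\item $\Bx$ has rational singularities;
\item $\Bx$ is Cohen--Macaulay;
\item $\Bx$ is normal;
\item $\kk[\Bx]$ is a free $S$-module.
\end{enumerate}
\end{theo}

This contains (i)--(iv) and corrects the second half of (v). The remaining
assertions form the next theorem.

\begin{theo}\label{t2}
{\rm(i)} $\kk[\Bx]^G=S$.

{\rm(ii)} $\kk[\Bk]^G=S^W$.

{\rm(iii)} If $\g$ is not commutative, then $\kk[\Bk]\,\kk[\Bk]^G_+$ is
strictly contained in the ideal of $\Nk$.
\end{theo}

The argument of \cite{CZ} passes from $\bb^k$ to $\uu^k$ one coordinate at a
time and follows three families of algebras along the way. We replace it by a
cycle of implications in which only two steps are not formal. When $(\g,k)$ is
not small, an explicit fiber of the desingularization of $\Bx$ is disconnected.
When it is small, one inequality on heights controls the cohomology. No result
of \cite{CZ} is used.

The desingularizations, and the idea of looking at tuples with a regular
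component, are those of \cite{CZ}. A.~Snowden \cite{Sn} proved (2) for
$\mathfrak{sl}_2$. K.~Vilonen and T.~Xue \cite{VX} proved it for
$\mathfrak{sl}_3$. They also showed that $\Nk$ need not be normal in type
$B_2$, and that its normalization need not have rational singularities in type
$A_5$. Section~\ref{nc} combines a Koszul complex with Bott's theorem, a method
of W.~Hesselink \cite{He}; the comparison of the weights at the two ends of the
complex follows \cite[\S5]{VX}. The disconnected fibers were suggested by the
universality of quiver Grassmannians, due to M.~Reineke \cite{Re}.

The note \cite{CZ} has two further results, on commuting varieties. They are
discussed in Section~\ref{cv}, which is not needed for the theorems above.

\subsection{Notations}\label{not}

$\bullet$ Let $T$ be the maximal torus of $G$ centralizing $\h$. The positive
roots are those of $\uu$, $x_\alpha$ is a root vector for $\alpha$, and $\uu_-$
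is the sum of the negative root spaces. The height $\hgt$ is the linear form
equal to $1$ on the simple roots. We write $\rho$ for the half sum of the
positive roots, $w\cdot\lambda:=w(\lambda+\rho)-\rho$, and $V_\lambda$ for the
simple module of highest weight $\lambda$.

$\bullet$ Set $Y:=G\times_B\bb^k$ and $Y_0:=G\times_B\uu^k$. These vector
bundles over $G/B$ are closed in $G/B\times\g^k$. So the morphism
$$\pi:Y\longrightarrow\g^k\times\h^k,\qquad [g,x]\longmapsto(g.x,\overline x)$$
is projective. It maps $Y$ onto $\Bx$ and $Y_0$ onto $\Nk\times\{0\}$, which we
identify with $\Nk$.

$\bullet$ Set $P:=\kk[\g^k]$, $A:=\HH^0(Y,\OO_Y)$, $A_0:=\HH^0(Y_0,\OO_{Y_0})$
and $\Ax:=\kk[\Bx]$. These algebras are graded. The image of $P\otimes S$ in
$A$ is $\Ax$, and the image of $P$ in $A_0$ is $\kk[\Nk]$.

$\bullet$ Let $Z'\to Z$ be a projective desingularization of an irreducible
affine variety. Then $Z$ is normal if and only if $\HH^0(Z',\OO_{Z'})=\kk[Z]$,
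and in that case the fibers are connected by Zariski's Main Theorem. The
variety $Z$ has rational singularities if it is normal and
$\HH^i(Z',\OO_{Z'})=0$ for $i>0$. It is then Cohen--Macaulay \cite[p.~50]{KK}.
By Serre's criterion, a Cohen--Macaulay variety which is smooth in codimension
$1$ is normal.

$\bullet$ We use three classical facts (see \cite{Ko}). An element $x$ of $\bb$
has a $B$-conjugate with semisimple component $\overline x$. The centralizer
$G^s$ of $s\in\h$ is connected. A regular nilpotent element lies in only one
Borel subalgebra.

$\bullet$ For a finite dimensional $B$-module $E$, let $\HH^p(E)$ be the $p$-th
cohomology group of the sheaf of sections of $G\times_BE$ on $G/B$. For a
$G$-module $F$ we have $\HH^p(F\otimes E)=F\otimes\HH^p(E)$. Bott's theorem
\cite{Bo}, applied to a composition series of $E$, gives:
\begin{equation}\label{bott}
\text{if $V_\lambda^*$ occurs in $\HH^p(E)$, then $-(w\cdot\lambda)$ is a
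weight of $E$ for some $w\in W$ of length $p$.}
\end{equation}

$\bullet$ By a theorem of A.~Joseph \cite[Theorem 2.9 and remark]{J},
restriction $P^G\to S^W$ is surjective. We quote this, as \cite{CZ} does, and
do not reprove it. It supplies the surjectivity in Theorem~\ref{t2},(ii) and is
used nowhere else.

\section{On the varieties $\Bk$ and $\Bx$}

\subsection{}
The tangent space of $Y$ at $[1,x]$ is $\uu_-\times\bb^k$, and the differential
of $\pi$ sends $(a,v)$ to $(([a,x_j]+v_j)_j,\overline v)$. Hence
\begin{equation}\label{ker}
\ker \mathrm d\pi_{[1,x]}\simeq
\{a\in\uu_-\mid [a,x_j]\in\uu\text{ for }j=1,\dots,k\}.
\end{equation}
Let $\Omega$ be the open set of points $(x,y)\in\g^k\times\h^k$ such that $x_1$
or $x_2$ is regular.

\begin{lemma}\label{lreg}
{\rm(i)} The map $\pi^{-1}(\Omega)\to\Omega$ is a closed immersion.

{\rm(ii)} The varieties $\Bx$ and $\Nk$ are smooth in codimension $1$, and $Y$
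and $Y_0$ are desingularizations of them.
\end{lemma}

\begin{proof}
(i) The map is proper, so it suffices to show that it and its differentials are
injective. By equivariance and symmetry we work at a point $[1,x]$ with $x_1$
regular.

Since $[\bb,x_1]\subset\uu$, the centralizer of $x_1$ in $\bb$ has dimension at
least $\ell$. Hence $\g^{x_1}\subset\bb$ and $[\bb,x_1]=\uu$. So
$[a,x_1]\in\uu$ forces $a\in\bb$, and the kernel \eqref{ker} is zero.

Suppose that $\pi[g,x']=\pi[1,x]$. After conjugating $x$ and $x'$ by elements
of $B$, we may assume that $x_1$ and $x'_1$ both have semisimple component
$s:=\overline{x_1}$. Then $g\in G^s$. The nilpotent component of $x_1$ is
regular in $\g^s$, and it lies in the Borel subalgebras $\bb\cap\g^s$ and
$g(\bb\cap\g^s)$ of $\g^s$. So these are equal. As $G^s$ is connected, $g\in B$
and $[g,x']=[1,x]$.

(ii) Regular elements are dense in $\bb$ and in $\uu$. So the complement of
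$\pi^{-1}(\Omega)$ has codimension at least $2$, both in $Y$ and in $Y_0$. Now
apply (i).
\end{proof}

\begin{lemma}\label{lfree}
{\rm(i)} If $\Nk$ is normal, then $\Ax=A$ and this algebra is free over $S$.

{\rm(ii)} If $\Nk$ has rational singularities, so has $\Bx$.

{\rm(iii)} If $\Ax$ is free over $S$, then $\Bx$ is normal.
\end{lemma}

\begin{proof}
Filter the $B$-module $\kk[\bb^k]$ by the powers of the ideal of $\uu^k$. The
filtration is finite in each degree. As $B$ acts trivially on $\bb/\uu$, the
associated graded module is $S\otimes\kk[\uu^k]$, with trivial action on $S$.

(i) For the induced filtration of $A$, left exactness of $\HH^0$ embeds
$\operatorname{gr}A$ in $S\otimes A_0$. Since $\Nk$ is normal, there are
homogeneous $f_i\in P$ whose images form a basis of $A_0$. The products of the
$f_i$ by the monomials of $S$ lie in $\Ax$, and their initial forms are a basis
of $S\otimes A_0$. So these products are a $\kk$-basis of $A$.

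(ii) The variety $\Bx$ is normal by (i). The higher cohomology of
$S\otimes\kk[\uu^k]$ vanishes, hence so does that of $\kk[\bb^k]$, which is the
higher cohomology of $\OO_Y$.

(iii) For $j=1,2$, define $D_j\in S$ by $D_j(y):=\prod_{\alpha>0}\alpha(y_j)$.
A point of $\Bx$ where $D_j\ne0$ lies in $\Omega$, so $A\subset\Ax[1/D_j]$ by
Lemma~\ref{lreg},(i). Thus the coordinates of an element of $A$ in an $S$-basis
of $\Ax$ belong to $S[1/D_1]\cap S[1/D_2]$. This intersection is $S$, since
$D_1$ and $D_2$ have no common factor. So $A=\Ax$.
\end{proof}

\subsection{}
We now give the obstruction to normality.

\begin{prop}\label{pdisc}
If $(\g,k)$ is not small, then $\pi$ has a disconnected fiber. In particular
$\Bx$ is not normal.
\end{prop}

\begin{proof}
The Dynkin diagram of $\g$ has a subdiagram of one of the four kinds below. In
the first row, $\alpha$ and $\beta$ are adjacent simple roots with $\alpha$
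short and $\beta$ long. The other rows use the usual coordinates.
$$\begin{array}{l|l|l}
\text{subdiagram}&\gamma_1,\dots,\gamma_r&\delta_1,\dots,\delta_r\\ \hline
B_2\text{ or }G_2&\alpha+\beta&\alpha\\
A_3,\text{ with }k\ge3&\ve_1-\ve_3,\ \ve_2-\ve_4&\ve_1-\ve_2,\ \ve_3-\ve_4\\
D_4&\ve_1-\ve_4,\ \ve_1+\ve_4&\ve_2-\ve_4,\ \ve_3+\ve_4\\
A_5&\ve_1-\ve_4,\ \ve_2-\ve_5,\ \ve_3-\ve_6&
\ve_1-\ve_3,\ \ve_4-\ve_5,\ \ve_5-\ve_6
\end{array}$$
In each row the listed positive roots have the following properties:
\begin{itemize}
\item[(a)] the $\gamma_i$ are pairwise orthogonal, and the only roots in their
span are the $\pm\gamma_i$;
\item[(b)] the involution $w:=s_{\gamma_1}\cdots s_{\gamma_r}$ sends each
$\delta_j$ to a positive root;
\item[(c)] $\gamma_i-\delta_j$ is a positive root if and only if $i=j$.
\end{itemize}
For (b), note that $(\alpha,\alpha+\beta)\le0$ in the first row. In the other
rows $w$ is, respectively, the permutation $(13)(24)$, the change of sign of
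$\ve_1$ and $\ve_4$, and the permutation $(14)(25)(36)$. In the last two rows,
moreover, the roots $\gamma_i-\delta_i$ are pairwise distinct.

By (a), there is $s\in\h$ at which only the roots $\pm\gamma_i$ vanish. Define
$x\in\bb^k$ by
$$x:=\begin{cases}
(s,x_{\delta_1},\dots,x_{\delta_r},0,\dots,0)&\text{in the first two rows,}\\
(s,x_{\delta_1}+\dots+x_{\delta_r},0,\dots,0)&\text{in the last two rows.}
\end{cases}$$
Let $g\in G$ represent $w$. It fixes $s$. So by (b), $g^{-1}.x$ lies in $\bb^k$
and has projection $\overline x$. Thus $[1,x]$ and $[g,g^{-1}.x]$ are two
distinct points of one fiber of $\pi$.

It remains to see that $[1,x]$ is isolated in this fiber. Let $a$ be in the
kernel \eqref{ker}. Then $[a,s]\in\uu_-\cap\uu=0$, so
$a=\sum_i a_ix_{-\gamma_i}$. By (c), the component of $[a,x_{\delta_j}]$ in
$\uu_-$ is $a_j$ times a nonzero vector of weight $\delta_j-\gamma_j$. These
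vectors either come from different components of $x$ or have distinct weights.
So all the $a_j$ vanish, and $\mathrm d\pi_{[1,x]}$ is injective.
\end{proof}

\begin{rema}
For $\mathfrak{sl}_6$ and $k=2$, the pair is
$x_1=\operatorname{diag}(1,0,-1,1,0,-1)$, $x_2=E_{13}+E_{45}+E_{56}$. The fiber
consists of the two flags given by the ordered bases $(e_1,\dots,e_6)$ and
$(e_4,e_5,e_6,e_1,e_2,e_3)$. With Lemma~\ref{lfree},(iii), this example alone
refutes the freeness in \cite[Theorem 1.1,(v)]{CZ}.
\end{rema}

\subsection{}
We turn to the invariants.

\begin{proof}[Proof of Theorem~\ref{t2}]
(i) We have $S\subset\Ax^G\subset A^G=\kk[\bb^k]^B\subset\kk[\bb^k]^T=S$.

(ii) Since $G$ is reductive, $\kk[\Bk]^G$ is the image of $P^G$ in $A^G=S$. The
map $P^G\to S$ is restriction to $\h^k$, whose image is $S^W$ by Joseph's
theorem.

(iii) Let $I\subset P$ be the ideal of $\Bk$ and set $J:=I+P\,P^G_+$. The ideal
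under consideration is $J/I$. By (i), $\varphi(x)=\varphi(\overline x)$ for
$\varphi\in P^G$ and $x\in\bb^k$, so $J$ vanishes on $\Nk$.

For $\varphi\in P$ and $z,a\in\g$, set
$$\varphi'(z,a):=\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}
\varphi(z,t[z,a],0,\dots,0).$$
Let $\varphi\in I\cup P^G_+$, let $z\in\h$, and let $\alpha$ be any root. Then
$\varphi(z,tx_\alpha,0,\dots,0)$ does not depend on $t$. For $\varphi\in I$,
this is because the tuple lies in a Borel subalgebra. For invariant $\varphi$,
it is because $T$ fixes $z$ and rescales $x_\alpha$. As $[z,\g]$ is spanned by
root vectors, $\varphi'$ vanishes on $\h\times\g$. The set $I\cup P^G_+$ is
$G$-stable and $G.\h$ is dense in $\g$, so $\varphi'=0$.

Let $e\in\uu$ be regular. Since $J$ vanishes at $(e,0,\dots,0)$, the Leibniz
rule gives $\varphi'(e,a)=0$ for all $\varphi\in J$ and $a\in\g$.

Let $d\ge1$ be the largest height of a root. The coordinates of the map
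$x\mapsto(\ad x_1)^dx_2$ vanish on $\Nk$. If they were all in $J$, we would get
$(\ad e)^{d+1}=0$. But the semisimple element of a principal
$\mathfrak{sl}_2$-triple has the eigenvalue $2d$ on $\g$. So
$(\ad e)^{2d}\ne0$, a contradiction.
\end{proof}

\section{On the nullcone}\label{nc}

\subsection{}
The bounds on the rank in the definition of a small pair enter only through the
following inequality.

\begin{lemma}\label{lht}
Suppose that $\g$ is simple and $(\g,k)$ is small. Let $w\in W$ have length
$p$. If $-(w\cdot\lambda)$ is a weight of $\Lambda^q(\bb^k)$, then
$\hgt\lambda\le2q-p$.
\end{lemma}

\begin{proof}
Write $-(w\cdot\lambda)=\sum_{\alpha>0}m_\alpha\alpha$ with
$0\le m_\alpha\le k$ and $\sum m_\alpha\le q$. The set
$\Phi:=\{\beta>0\mid w\beta<0\}$ has $p$ elements, and their sum is
$\rho-w^{-1}\rho$. So
$$\lambda=-\sum_{\beta\in\Phi}\beta-\sum_{\alpha>0}m_\alpha w^{-1}\alpha .$$
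For $\beta\in\Phi$, set $n_\beta:=m_{-w\beta}$ and
$c_\beta:=(n_\beta-1)(\hgt\beta-2)$. Dropping the terms with $w^{-1}\alpha>0$,
we get
$$\hgt\lambda\le\sum_{\beta\in\Phi}(n_\beta-1)\hgt\beta
\le2q-2p+\sum_{\beta\in\Phi}c_\beta .$$

It remains to check that $\sum c_\beta\le p$. We have $c_\beta\le1$ in height
$1$ and $c_\beta=0$ in height $2$. Larger heights occur only for $k=2$, and
then $c_\beta\le1$ in height $3$ and $c_\beta\le2$ in height $4$. The only root
of height $4$ is the highest root of $A_4$, which is a sum of two roots of
height $2$. If it lies in $\Phi$, so does one of these two, and that pair of
elements of $\Phi$ contributes at most $2$.
\end{proof}

The next lemma settles the case of equality.

\begin{lemma}\label{ltop}
Let $\g=\mathfrak{sl}_m$ and let $\lambda$ be a dominant element of the root
lattice, of height $q$. Every copy of $V_\lambda^*$ in the degree $q$ part of
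$A_0$ lies in the image of $P$.
\end{lemma}

\begin{proof}
Such a copy is given by a $B$-equivariant polynomial map
$F:\uu^k\to V_\lambda$, homogeneous of degree $q$. We must extend $F$ to a
$G$-equivariant polynomial map on $\g^k$.

Take for $\uu$ the strictly upper triangular matrices and write
$\lambda=\sum_t a_t(\ve_t-\ve_{t+1})$. A sum of $q$ positive roots has height
at least $q$. So it is a weight of $V_\lambda$ only if it equals $\lambda$ and
all its terms are simple. By $T$-equivariance, $F$ is therefore a linear
combination of maps $fv_\lambda$. Here $v_\lambda$ is a highest weight vector,
and $f$ is a monomial in the entries $(x_j)_{t,t+1}$ with exactly $a_t$ factors
in each position $(t,t+1)$. We extend each map $fv_\lambda$.

Since $\lambda$ is dominant, the sequence $(a_t)$ is concave. So for
$1\le c\le r:=\max a_t$, the set $J_c:=\{t\mid a_t\ge c\}$ is an interval
$\{s_c,\dots,t_c-1\}$. Write $f=f_1\cdots f_r$, where $f_c$ has one factor for
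each $t\in J_c$. On $\uu^k$, $f_c$ is the $(s_c,t_c)$ entry of a product $X_c$
of $|J_c|$ matrices taken from $x_1,\dots,x_k$.

The weights $\lambda^+:=\sum_c\ve_{s_c}$ and $\lambda^-:=-\sum_c\ve_{t_c}$ of
$\mathrm{GL}_m$ are the positive and negative parts of $\lambda$, so they are
dominant. The module $V_{\lambda^+}$ is a quotient of $(\kk^m)^{\otimes r}$,
whose $\lambda^+$-weight space is spanned by the permutations of
$\bigotimes_ce_{s_c}$. Hence some equivariant map
$(\kk^m)^{\otimes r}\to V_{\lambda^+}$ sends $\bigotimes_ce_{s_c}$ to a nonzero
highest weight vector. The same holds for $\bigotimes_ce_{t_c}^*$ and
$V_{\lambda^-}$. Composing with the Cartan projection
$V_{\lambda^+}\otimes V_{\lambda^-}\to V_\lambda$, we obtain an equivariant map
$\theta:\mathfrak{gl}_m^{\otimes r}\to V_\lambda$ with
$\theta(\bigotimes_cE_{s_ct_c})=v_\lambda$.

The map $x\mapsto\theta(X_1\otimes\dots\otimes X_r)$ is $G$-equivariant on
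$\g^k$. For $x\in\uu^k$, expand each $X_c$ in matrix units. These correspond to
intervals $J'_c$ with $|J'_c|\ge|J_c|$. A term is killed by $\theta$ unless its
weight is $\lambda$. In that case $|J'_c|=|J_c|$ for all $c$, and each $t$ lies
in exactly $a_t$ of the $J'_c$. Then $J'_1\subset J_1$, so $J'_1=J_1$; next
$J'_2\subset J_2$, so $J'_2=J_2$; and so on. Only one term survives, and it is
$fv_\lambda$.
\end{proof}

\begin{prop}\label{prat}
If $(\g,k)$ is small, then $\Nk$ has rational singularities.
\end{prop}

\begin{proof}
Both $Y_0$ and $\Nk$ are products over the simple factors of $\g$. By the
K\"unneth formula we may assume $\g$ simple. The Killing form identifies
$Q:=(\g/\bb)^k$ with the dual of $\uu^k$, so that
$\HH^j(Y_0,\OO_{Y_0})=\bigoplus_q\HH^j(\Sym^qQ)$. Let $i$ be the largest
integer such that the graded $P$-module $M:=\HH^i(Y_0,\OO_{Y_0})$ is nonzero.
Then $M/P_+M\ne0$. Let $V_\lambda^*$ be any simple summand of $M/P_+M$, of
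degree $q$.

The Koszul complex of $0\to\bb^k\to\g^k\to Q\to0$ is an exact sequence of
$B$-modules
$$0\to\Lambda^q(\bb^k)\to K_q\to\dots\to K_1\to K_0\to0,\qquad
K_j:=\Lambda^j(\g^k)\otimes\Sym^{q-j}Q .$$
As $\Lambda^j(\g^k)$ is a $G$-module, no $K_j$ has cohomology in degree greater
than $i$. Cut the sequence into short exact sequences. The $q$ connecting maps
give an equivariant injection
$$(M/P_+M)_q=\operatorname{coker}\bigl(\HH^i(K_1)\to\HH^i(K_0)\bigr)
\hookrightarrow\HH^{i+q}(\Lambda^q(\bb^k)).$$
So $\hgt\lambda\le q-i$, by \eqref{bott} and Lemma~\ref{lht}.

On the other hand, $V_\lambda^*$ occurs in $\HH^i(\Sym^qQ)$. By \eqref{bott},
$v\cdot\lambda$ is a sum of $q$ positive roots for some $v\in W$. Since
$\lambda+\rho$ is dominant, $\hgt\lambda\ge\hgt(v\cdot\lambda)\ge q$.

Therefore $i=0$ and $\hgt\lambda=q$. In particular the higher cohomology of
$\OO_{Y_0}$ vanishes and $M=A_0$. If $q>0$, Lemma~\ref{ltop} puts every copy of
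$V_\lambda^*$ of degree $q$ inside $P_+M$, which is absurd. So $A_0$ is
generated over $P$ by the constants, that is, $A_0=\kk[\Nk]$.
\end{proof}

\subsection{}
We can now close the cycle.

\begin{proof}[Proof of Theorem~\ref{t1}]
Proposition~\ref{prat} is $(1)\Rightarrow(2)$. The implications
$(2)\Rightarrow(3)\Rightarrow(4)$ and $(5)\Rightarrow(6)\Rightarrow(7)$ follow
from Lemma~\ref{lreg},(ii) and the general facts of Subsection~\ref{not}.
Lemma~\ref{lfree} gives $(2)\Rightarrow(5)$ and
$(4)\Rightarrow(8)\Rightarrow(7)$. Finally, Proposition~\ref{pdisc} gives
$(7)\Rightarrow(1)$.
\end{proof}

\section{On the commuting varieties}\label{cv}

Let $X$ be the closure of $B.\h$ in the Grassmannian of $\ell$-dimensional
subspaces of $\bb$. Its elements are commutative subalgebras. Let $\Ck$ be the
closure of $G.\h^k$ in $\g^k$, and let $\Cx$ be its inverse image in $\Bx$.

\subsection{}
Let $\Gamma\to X$ be a $B$-equivariant projective desingularization. Let
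$\mathcal E$ be the sum of $k$ copies of the pullback to $\Gamma$ of the
tautological bundle. The following statement is \cite[Theorem 1.3]{CZ}.

\begin{prop}
The variety $\Cx$ is irreducible, with desingularization
$G\times_B\mathcal E$.
\end{prop}

\begin{proof}
Let $C$ be the closure of $\{(g.y,y)\mid g\in G,\ y\in\h^k\}$. It is
irreducible and stable under the maps $(x,y)\mapsto(x,w.y)$, $w\in W$. Its
image in $\g^k$ is closed because $Y\to\g^k$ is proper, so this image is $\Ck$.

Suppose that $(x,y)$ and $(x,y')$ lie in $\Bx$. For each $a\in\kk^k$, both
$\sum a_jy_j$ and $\sum a_jy'_j$ are conjugate to the semisimple component of
$\sum a_jx_j$, so they are $W$-conjugate. As $\kk^k$ is not a finite union of
proper subspaces, $y'=w.y$ for some $w\in W$. Hence $\Cx=C$.

The variety $G\times_B\mathcal E$ is smooth, irreducible and projective over
$\Bx$. By equivariance, $\Gamma\to X$ is an isomorphism over $B.\h$, so the
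image of $G\times_B\mathcal E$ is $C$. A point $(x,y)\in C$ with $x_1$ regular
semisimple has only one preimage. Indeed, its Borel subalgebra is unique by
Lemma~\ref{lreg},(i), and its commutative subalgebra must be $\g^{x_1}$. So the
map is birational.
\end{proof}

\subsection{}
Let $X'\subset X$ consist of the centralizers of the regular elements of $\bb$
with regular or subregular semisimple component. Assertion (ii) of
\cite[Theorem 1.2]{CZ} bounds by $\dim\g^x-\ell$ the dimension of the set of
elements of $G.X$ containing $x$. Assertion (iv) includes the claim that
$G.X\setminus G.X'$ has codimension at least $2$. We do not revisit the other
assertions of that theorem.

\begin{prop}
Both claims fail for $\g=\mathfrak{gl}_{16}$.
\end{prop}

\begin{proof}
C.~Bertone, F.~Cioffi and M.~Roggero \cite{BCR} proved that graded Gorenstein
algebras with Hilbert function $(1,7,7,1)$ are smoothable. So for such an
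algebra structure on $\kk^{16}$, the space $V$ of multiplication operators is a
limit of Cartan subalgebras, that is, $V\in G.X$.

We count these structures. Choose the unit ($16$ parameters), the maximal ideal
$\mathfrak m$ ($15$), and the flag
$\mathfrak m\supset\mathfrak m^2\supset\mathfrak m^3$ ($63$). Fix a splitting
$\mathfrak m=E_1\oplus E_2\oplus E_3$ of the flag. The product is then given by
a perfect pairing $E_1\times E_2\to E_3$ ($49$), a general symmetric trilinear
map $E_1^3\to E_3$ ($84$), and the $E_3$-component of the product on
$E_1\times E_1$ ($28$). Replacing $E_1$ by the graph of a suitable map
$E_1\to E_2$ removes the last datum, so all these algebras admit a grading.
The total is $255$.

A structure is determined by $V$ and its unit. So the spaces $V$ form a family
of dimension at least $239$, while $\dim G.X=240$. Each element of $V$ has a
single eigenvalue, so $V\notin G.X'$. This refutes the second claim.

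The pairs $(V,x)$ with $x\in V$ nilpotent form a family of dimension at least
$239+15$. There are finitely many nilpotent orbits, so the first claim would
bound this dimension by $\dim\g-\ell=240$.
\end{proof}

\end{document}
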